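\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\nc}{\newcommand}
\nc{\CC}{\mathbb{C}}
\nc{\PP}{\mathbb{P}}
\nc{\Aff}{\mathbb{A}}
\nc{\CA}{\mathcal{A}}
\nc{\CB}{\mathcal{B}}
\nc{\CL}{\mathcal{L}}
\nc{\CO}{\mathcal{O}}
\nc{\CQ}{\mathcal{Q}}
\nc{\CT}{\mathcal{T}}
\nc{\CU}{\mathcal{U}}
\nc{\CV}{\mathcal{V}}
\nc{\CW}{\mathcal{W}}
\nc{\Tri}{\mathsf{T}}
\nc{\Spin}{\mathsf{S}}
\nc{\ST}{\mathsf{ST}}
\nc{\Gr}{\mathrm{Gr}}
\nc{\LG}{\mathrm{LG}}
\nc{\GL}{\mathrm{GL}}
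\nc{\SL}{\mathrm{SL}}
\nc{\SO}{\mathrm{SO}}
\nc{\OO}{\mathrm{O}}
\nc{\Sp}{\mathrm{Sp}}
\nc{\PGL}{\mathrm{PGL}}
\nc{\PSp}{\mathrm{PSp}}
\nc{\Hom}{\mathrm{Hom}}
\nc{\End}{\mathrm{End}}
\nc{\Ext}{\mathrm{Ext}}
\nc{\Sym}{\mathrm{Sym}}
\nc{\tr}{\mathrm{tr}}
\nc{\pr}{\mathrm{pr}}
\nc{\fsl}{\mathfrak{sl}}

\title{Lagrangian subbundles and the rationality of\\
the moduli spaces of trigonal spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every genus $g\ge 5$ the moduli space of trigonal curves with an even
theta-characteristic is rational, and that the same holds for odd theta-characteristics.

In the even case we resolve the theta-characteristic on the scroll containing the curve,
and encode it in a Lagrangian subbundle of a symplectic bundle of rank $6$ on $\PP^1$.
These subbundles are then described by residues when $g$ is odd, and by symmetric extension
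classes when $g$ is even and at least $10$. Genus $6$ and $8$ are treated by an
$\SL_2$-equivariant construction.

As a consequence, the space of rational curves of degree $d\ge 7$ on the quintic del Pezzo
threefold has a rational quotient by the automorphism group of the threefold.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper determines the birational type of the moduli spaces of trigonal curves
equipped with a square root of the canonical bundle.

\begin{definition*}
A spin curve is a pair $(C,\theta)$, where $C$ is a smooth projective complex curve and
$\theta$ is a line bundle such that $\theta^{2}\cong\omega_C$. It is \emph{even} or
\emph{odd} according to the parity of $h^0(\theta)$. The theta-characteristic $\theta$ is
\emph{ineffective} if $h^0(\theta)=0$.
\end{definition*}

Let $\Spin_g^+$ and $\Spin_g^-$ be the coarse moduli spaces of even and odd spin curves of
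genus $g$. They are of general type for $g\ge 9$ and for $g\ge 12$ respectively
(\cite{farkas}, \cite{farkas-verra}). In high genus one can therefore hope for rational
parametrizations only over special loci of curves, and after the hyperelliptic locus the
first one to consider is the locus $\Tri_g$ of trigonal curves.

\begin{definition*}
For $g\ge 5$, we denote by $\ST_g^{\pm}\subset\Spin_g^{\pm}$ the preimage of $\Tri_g$, with
its reduced structure.
\end{definition*}

The variety $\Tri_g$ has dimension $2g+1$. It was proved to be rational by Shepherd-Barron
\cite{shepherd-barron} for $g\equiv 2 \pmod 4$, and by Ma in the remaining cases
(\cite{ma-odd}, \cite{ma}). The spaces $\ST_g^\pm$ are covers of $\Tri_g$ of degree
$2^{g-1}(2^g\pm1)$, so that their rationality is a separate question.

Even trigonal spin curves were studied by Takagi and Zucconi through the quintic del Pezzo
threefold $Y_5$. The lines of $Y_5$ meeting a general rational curve of degree $d$ form a
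trigonal curve of genus $d-2$, which carries an ineffective theta-characteristic. Let
$\mathcal H_d$ be the irreducible $2d$-dimensional family of rational curves on $Y_5$
considered in \cite{tz-scorza}.

\begin{theorem*}[{\cite[thm.~4.0.2]{tz-scorza}}]
For $d\ge 7$ the space $\ST^+_{d-2}$ is birational to the quotient of $\mathcal H_d$ by
$\mathrm{Aut}(Y_5)\cong\PGL_2$.
\end{theorem*}

For $d=6$, a description of sextic curves by their six bisecant lines led the same authors
to the rationality of $\Spin_4^+$ \cite{tz-four}. Related methods gave the rationality of
the space of one-pointed ineffective hyperelliptic spin curves \cite{tz-hyp}, and of the
space of ineffective spin curves lying over the theta-null divisor in genus $4$
\cite{zucconi}. As far as we know, the rationality of $\ST^\pm_g$ had not been established
for any $g\geq 5$. We settle the question for all genera and both parities.

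\begin{theorem*}[\ref{thm:odd genus}, \ref{thm:even genus}, \ref{thm:6 and 8},
\ref{thm:odd spin}]
For every $g\ge 5$ the varieties $\ST_g^+$ and $\ST_g^-$ are rational.
\end{theorem*}

Together with the theorem of Takagi and Zucconi, this gives the following.

\begin{corollary*}
The quotient $\mathcal H_d/\mathrm{Aut}(Y_5)$ is rational for every $d\ge 7$.
\end{corollary*}

\bigskip

Section \ref{sec:preliminary} collects standard material on birational quotients and on
trigonal curves. In section \ref{sec:setting} we resolve an ineffective
theta-characteristic on the ruled surface $S=\PP(\CW)$ which contains a general trigonal
curve. This is an analogue of the classical relation between theta-characteristics on
plane curves and symmetric matrices of linear forms (see \cite{beauville}). Let $N$ be a
$3$-dimensional quadratic space.

\begin{proposition*}[\ref{prop:dictionary}]
A general point of $\ST_g^+$ corresponds to a Lagrangian subbundle $\CL\subset N\otimes\CW$,
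which is unique up to $\SO(N)$ and automorphisms of the ruled surface $S$.
\end{proposition*}

The Lagrangian condition is quadratic, and the task is to solve it without losing the
group action. When $g$ is odd, $S$ has a distinguished section and $\CL$ is the graph of a
symmetric matrix with simple poles. In section \ref{sec:odd genus} we use its residues as
coordinates.

When $g$ is even, $S$ is $\PP^1\times\PP^1$ and there is no such section. The subbundle
$\CL$ is then a map from $\PP^1$ to the Lagrangian Grassmannian $\LG(3,6)$. In section
\ref{sec:LG} we enlarge the group from $\SO_3\times\PGL_2$ to $\PSp_6$. Modulo the larger
group, $\CL$ is determined by an extension class, which ranges over an open subset of a
vector space. The information we lose is a point in a twisted form of
$\PSp_6/(\SO_3\times\PGL_2)$, and we prove that all these forms are rational. The outcome
is the following.

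\begin{theorem*}[\ref{thm:even genus}]
For even $g\ge 10$ there is a representation $E$ of $\PGL_2$ of dimension $2g-2$ such that
$\ST^+_g$ is birational to $\PP(E)/\PGL_2\times\Aff^7$. This variety is rational.
\end{theorem*}

In genus $6$ and $8$ the general $\CL$ decomposes, and the larger group does not act
generically freely. Section \ref{sec:6 and 8} uses the decomposition itself to linearize
the problem. The last section deals with odd theta-characteristics, for which a direct
argument with contact curves is enough.

\section{Preliminary facts}\label{sec:preliminary}

The ground field is $\CC$. Projective spaces and bundles parametrize lines, and $\sim$
denotes birational equivalence. Nothing in this section is new.

\subsection{Quotients and twisted forms}

Let a linear algebraic group $G$ act on an irreducible variety $B$. We write $B/G$ for any
variety with function field $\CC(B)^G$. If the general fibers of a dominant map
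$B\dashrightarrow B'$ are $G$-orbits, then $B'\sim B/G$. The action is \emph{generically
free} if a general point has trivial stabilizer. In this case, after shrinking $B$, the
generic fiber of $B\to B/G$ is a $G$-torsor over $\CC(B)^G$.

Given a $G$-torsor $\tau$ over a field $K\supset\CC$ and a quasi-projective $G$-variety
$Y$, the \emph{twisted form} ${}^\tau Y$ is the $K$-variety $(\tau\times Y)/G$. Twisting is
functorial and commutes with products and symmetric powers. By Hilbert's theorem 90 it
takes representations to $K$-vector spaces and linearized vector bundles to vector bundles.
We refer to \cite{ct-sansuc} and \cite{duncan-reichstein} for these facts.

\begin{definition}
A $G$-variety $Y$ is \emph{twist-rational} if ${}^\tau Y$ is rational over $K$ for every
field $K\supset\CC$ and every $G$-torsor $\tau$ over $K$.
\end{definition}

For instance, a linear representation of $G$ is twist-rational, and so are its
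projectivization and its Grassmannians. The next statement contains the versions of the
no-name lemma which we need.

\begin{lemma}\label{lemma:no-name}
Assume that $G$ acts generically freely on $B$.
\begin{enumerate}[(a)]
\item If $Y$ is twist-rational, then $(B\times Y)/G\sim B/G\times\Aff^{\dim Y}$.
\item Let $\CV$ be a vector bundle of rank $r$ on $B$, and assume that the action lifts to
the projective bundle $\PP(\CV)$. Then $\PP(\CV)/G\sim B/G\times\Aff^{r-1}$ in each of the
following cases:
\begin{enumerate}[(i)]
\item the lift comes from a $G$-linearization of $\CV$;
\item $r$ is odd, and the lift comes from a linearization for a finite central extension
of $G$ whose kernel acts on $\CV$ by $\pm1$;
\item $\PP(\CV)$ contains a $G$-invariant bundle of hyperplanes.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the generic fiber of $B\to B/G$. The generic fiber of $(B\times Y)/G\to B/G$
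is ${}^\tau Y$, which proves (a). In (b) the generic fiber is a Severi--Brauer variety. In
case (i) it is trivial because $\CV$ descends. Case (ii) reduces to (i) by replacing $\CV$
with $\CV\otimes\det\CV$. In case (iii) it contains a divisor of degree one, so that it is
again trivial.
\end{proof}

\begin{lemma}\label{lemma:stable}
Let $(G,r)$ be one of the pairs $(\SO_3\cong\PGL_2,\,6)$, $(\OO_2,4)$, $(\GL_2,4)$. If $Y$ is
a twist-rational and generically free $G$-variety, then $Y/G\times\Aff^r$ is rational.
\end{lemma}
\begin{proof}
Let $M$ be the sum of two copies of the standard representation of $\SO_3$, $\OO_2$ or
$\GL_2$. It has dimension $r$ and is generically free. In the first two cases $\CC(M)^G$ is
freely generated by the three scalar products, and in the last one it is $\CC$. Applying
lemma \ref{lemma:no-name}(a) to the two projections, we get
\[
Y/G\times\Aff^r\sim (Y\times M)/G\sim M/G\times\Aff^{\dim Y}. \qedhere
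\]
\end{proof}

\begin{lemma}[\cite{mattuck}]\label{lemma:mattuck}
Over a field $K\supset \CC$, the symmetric powers of a rational variety are rational.
\end{lemma}
\begin{proof}
A general set of $n$ points of $\Aff^1\times\Aff^{m}$ is given by a monic polynomial of
degree $n$ and by $m$ interpolating polynomials of degree less than $n$.
\end{proof}

\subsection{Binary forms}\label{sec:binary}

We fix a $2$-dimensional vector space $U$, and set $\PP^1=\PP(U)$ and
$R_d=H^0(\PP^1,\CO(d))$. The stabilizer in $\PGL(U)$ of a general point of $\PP(R_d)$ is
finite for $d\ge3$ and trivial for $d\ge5$. For $d\ge 2$ the Wronskian defines an
equivariant map
\begin{equation}\label{eq:wronski}
\Gr(2,R_d)\to\PP(R_{2d-2}).
\end{equation}
It is linear in the Pl\"ucker coordinates and has no base points, so it is finite. Since
both sides have dimension $2d-2$, it is surjective.

\subsection{Trigonal curves}\label{sec:trigonal}

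Let $g\ge5$. Define the integers $e$ and $n$ by
\[
g=2n+3e-2,\qquad e\in\{0,1\}.
\]
Thus $n\ge4$ if $e=0$, and $n\ge2$ if $e=1$. Let $\CW=\CO\oplus\CO(e)$, and let
$p:S=\PP(\CW)\to\PP^1$ be the corresponding ruled surface, with tautological sequence
\[
0\to\CT\to p^*\CW\to\CQ\to0.
\]
A twist $(k)$ always refers to the pullback of $\CO_{\PP^1}(k)$. We have
$\omega_{S/\PP^1}=\CQ^{-2}(e)$. We denote by $G_S$ the group of automorphisms of $S$ which
preserve the ruling $p$. It is connected of dimension $6$ and surjects onto $\PGL(U)$.

A smooth curve $C\in|\CQ^3(n)|$ is connected and trigonal of genus $g$. The adjoint bundle
\begin{equation}\label{eq:H}
H=\omega_S(C)=\CQ(n+e-2),\qquad H^2=g-2,
\end{equation}
embeds $S$ in $\PP^{g-1}$ as the scroll swept out by the trisecant lines of the canonical
model of $C$. As the trigonal pencil is unique, every isomorphism between two such curves
extends to an element of $G_S$. The general trigonal curve of genus $g$ arises in this way
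(see \cite{shepherd-barron}, \cite{ma-odd}, \cite{ma}).

\begin{proposition}\label{prop:irreducible}
The varieties $\ST^+_g$ and $\ST^-_g$ are irreducible of dimension $2g+1$.
\end{proposition}
\begin{proof}
The stack of smooth trigonal curves is smooth and irreducible of dimension $2g+1$. By a
theorem of Bolognesi and L\"onne \cite{bolognesi-lonne}, which relies on work of Hilden
\cite{hilden}, its fundamental group surjects onto the mapping class group of genus $g$.
The latter acts transitively on the spin structures of each parity. Hence the finite
\'etale covers given by the even and by the odd theta-characteristics are both connected.
\end{proof}

Recall also that every smooth curve has an ineffective theta-characteristic, because the
theta constants have no common zero on the Siegel upper half space.

\section{The setting}\label{sec:setting}

In this section we translate even spin curves into linear algebra on $\PP^1$. Let $N$ be a
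vector space of dimension $3$ with a non-degenerate symmetric form $q$. The product of $q$
and of the wedge product on $\CW$ is a symplectic form on $N\otimes\CW$ with values in
$\CO(e)$.

\begin{definition}
The scheme $X$ parametrizes the Lagrangian subbundles $\CL\subset N\otimes\CW$ of degree
$-n$. From now on $G$ denotes the group $\SO(N)\times G_S$.
\end{definition}

An element of $G_S$ lifts to $\CW$ uniquely up to a scalar, so that $G$ acts on $X$.

\begin{lemma}\label{lemma:smooth}
The scheme $X$ is smooth of pure dimension $4n+6e+6=2g+10$.
\end{lemma}
\begin{proof}
A point of $X$ is a section of a bundle of Lagrangian Grassmannians, with normal bundle
$(S^2\CL^*)(e)$. The bundle $\CL^*(e)$ is a quotient of $N\otimes\CW$, so its summands have
non-negative degree. Hence the summands of $(S^2\CL^*)(e)$ have degree at least $-e\ge-1$.
It follows that $h^1=0$ and $h^0=4n+6e+6$.
\end{proof}

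For $\CL\in X$, the composition $\beta:p^*\CL\to N\otimes p^*\CW\to N\otimes\CQ$ is a map
between vector bundles of rank $3$ on $S$. Its determinant is a section of $\CQ^3(n)$. Let
$X^\circ\subset X$ be the open subset where $\det\beta$ defines a smooth curve $C$. For
$\CL\in X^\circ$ the corank of $\beta$ is $1$ at every point of $C$, and we obtain a line
bundle $\eta$ on $C$ with a resolution
\begin{equation}\label{eq:resolution}
0\to p^*\CL\otimes\CQ^{-1}\xrightarrow{\ \beta\ } N\otimes\CO_S\to\eta\to0.
\end{equation}

\begin{lemma}\label{lemma:theta}
For $\CL\in X^\circ$, the line bundle $\theta=\eta(-1)$ is an ineffective
theta-characteristic on $C$. Moreover $p_*\eta=N\otimes\CO$, and $\CL$ is the kernel of the
natural map $p_*\eta\otimes\CW\to p_*(\eta\otimes\CQ)$.
\end{lemma}
\begin{proof}
On $C$, the kernel of $\beta$ is the intersection of the Lagrangian subbundles $p^*\CL$ and
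$N\otimes\CT$, and its cokernel is the quotient of $N\otimes p^*\CW$ by their sum. The
symplectic form gives a perfect $\CO(e)$-valued pairing between the two. By
\eqref{eq:resolution} the cokernel is $\eta\otimes\CQ$ and the kernel is
$\mathrm{Tor}_1(\eta\otimes\CQ,\CO_C)=\eta\otimes\CQ\otimes\CO_C(-C)$. Therefore
\[
\eta^2\cong \CQ^{-2}(e)\otimes\CO_C(C)\cong\omega_{C/\PP^1}\cong\omega_C(2).
\]
As $\CQ^{-1}$ is acyclic on the fibers of $p$, the pushforward of \eqref{eq:resolution}
gives $p_*\eta=N\otimes\CO$. In particular $h^0(\theta)=0$. For the last claim, tensor
\eqref{eq:resolution} by $\CQ$ and push it forward.
\end{proof}

The converse comes from the relative form of Beilinson's resolution of the diagonal.

\begin{lemma}\label{lemma:converse}
Every ineffective theta-characteristic $\theta$ on a smooth curve $C\in|\CQ^3(n)|$ arises
from a point of $X^\circ$.
\end{lemma}
\begin{proof}
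Let $\pi:C\to\PP^1$ be the projection and let $\eta=\theta(1)$. The rank $3$ bundle
$\pi_*\theta$ is acyclic, so that $\pi_*\eta$ is trivial. By duality for the finite map
$\pi$, the symmetric pairing
\[
\pi_*\eta\otimes\pi_*\eta\to\pi_*\omega_{C/\PP^1}\xrightarrow{\ \tr\ }\CO
\]
is perfect. We can thus identify $\pi_*\eta$ with $N\otimes\CO$ isometrically. Set
\[
\CL=\pi_*(\eta\otimes\CT)\subset\pi_*(\eta\otimes\pi^*\CW)=N\otimes\CW.
\]
It is a subbundle of rank $3$, with quotient $\pi_*(\eta\otimes\CQ)$. The symplectic form
on $N\otimes\CW$ is the trace of a skew form on $\eta\otimes\pi^*\CW$. The latter vanishes
on the line subbundle $\eta\otimes\CT$, so that $\CL$ is Lagrangian.

On $C\times_{\PP^1}S$, the graph of the inclusion $C\subset S$ is the zero divisor of the
composition $\CT\boxtimes\CO\to\CW\to\CO\boxtimes\CQ$. This gives an exact sequence
\[
0\to(\eta\otimes\CT)\boxtimes\CQ^{-1}\to\eta\boxtimes\CO\to\eta\to0,
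\]
whose pushforward along the finite projection to $S$ is \eqref{eq:resolution}. In
particular $C$ is the divisor of $\det\beta$, and $\deg\CL=-n$.
\end{proof}

\begin{proposition}\label{prop:dictionary}
The variety $X^\circ$ is irreducible. The morphism $X^\circ\to\ST^+_g$ which sends $\CL$ to
$(C,\theta)$ is dominant, and its non-empty fibers are $G$-orbits. Hence
$\ST^+_g\sim X^\circ/G$.
\end{proposition}
\begin{proof}
The map is $G$-invariant. It is dominant by lemma \ref{lemma:converse} and section
\ref{sec:trigonal}.

Assume that $\CL$ and $\CL'$ give isomorphic spin curves. After acting by $G_S$, they give
the same curve $C\subset S$ and isomorphic line bundles on it. By lemma \ref{lemma:theta}
there is $u\in\GL(N)$ such that $u\CL=\CL'$. Thus $\CL$ is Lagrangian both for $q$ and for
$q'=u^*q$.

Let $t\in\PP^1$ be a point with three distinct preimages $x_i\in C$, corresponding to lines
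$\ell_i\subset\CW_t$. The fiber $N$ of $p_*\eta$ at $t$ is the direct sum of the lines
$N_i=\eta|_{x_i}$, and by lemma \ref{lemma:theta}
\[
\CL_t=\textstyle\bigoplus_i N_i\otimes\ell_i.
\]
As the $\ell_i$ are distinct, the $N_i$ are pairwise orthogonal for both forms. They are
therefore eigenlines of $q^{-1}q'\in\End(N)$. Associating with $x_i$ the eigenvalue on
$N_i$, we get a regular function on an open subset of $C$ which takes finitely many values.
Since $C$ is irreducible, this function is constant. Hence $q'$ is proportional to $q$, and
$u$ is a multiple of an element of $\SO(N)$. This describes the fibers.

Finally, the components of $X^\circ$ are disjoint and of dimension $2g+10$ by lemma
\ref{lemma:smooth}. They are invariant under $G$, which is connected of dimension $9$. Their
images are thus disjoint constructible sets of dimension $2g+1$ in $\ST^+_g$. By
proposition \ref{prop:irreducible} there is only one component.
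\end{proof}

\section{Even spin curves of odd genus}\label{sec:odd genus}

In this section $e=1$, so that $g=2n+1$ with $n\ge2$. The complement of the negative
section $\PP(\CO(1))\subset S$ is the total space of $\CO(1)$. We have
$G_S=R_1\rtimes\GL(U)$, where $R_1$ acts on this total space by translations. We use $q$ to
identify $S^2N$ with the space of self-adjoint endomorphisms of $N$.

Along the negative section, $\beta$ is the projection $\CL\to N\otimes\CO$. Let
$X'\subset X$ be the open subset where the determinant of this projection has $n$ simple
zeros $t_1,\dots,t_n$. It meets $X^\circ$, because a general member of $|\CQ^3(n)|$ is
transverse to the negative section.

A subbundle $\CL\in X'$ is the closure of the graph of a rational section $\varphi$ of
$S^2N\otimes\CO(1)$. This section is regular away from the $t_i$, and at each $t_i$ it has a
simple pole whose polar part $\rho_i$ has rank one. Conversely, every such $\varphi$ gives a
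point of $X'$. The pair $(t_i,\rho_i)$ lies in the $4$-dimensional variety
\[
Z=\{(t,\rho)\ :\ t\in\PP^1,\ \ \rho\in S^2N\otimes T_{\PP^1}(1)|_t \text{ of rank one}\},
\]
which is the complement of the zero section in the line bundle
$\CO_{\PP(N)}(-2)\boxtimes T_{\PP^1}(1)$ on $\PP(N)\times\PP(U)$. Let $Z_n\subset\Sym^nZ$
be the open subset where the $n$ points of $\PP^1$ are distinct.

\begin{lemma}\label{lemma:residues}
There is an $\SO(N)\times\GL(U)$-equivariant isomorphism
\[
X'\cong Z_n\times(S^2N\otimes R_1),
\]
under which $\ell\in R_1\subset G_S$ acts by adding $\mathrm{id}_N\otimes\ell$ to the second
component.
\end{lemma}
\begin{proof}
Given $t\neq t'$ in $\PP^1$, a simple polar part $\rho$ at $t$ extends to a unique rational
section $\rho^{t'}$ of $S^2N\otimes\CO(1)$ which is regular away from $t$ and vanishes to
order two at $t'$. Indeed, $\CO(1)\otimes\CO(t-2t')$ has degree zero. As $n\ge2$, we can
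send $\varphi$ to the pair formed by the set $\{(t_i,\rho_i)\}$ and by the regular section
\[
\varphi-\frac1{n-1}\sum_{i\ne j}\rho_i^{\,t_j}.
\]
This map is invertible and equivariant. A translation adds $\mathrm{id}_N\otimes\ell$ to
$\varphi$ and does not change the polar parts.
\end{proof}

\begin{theorem}\label{thm:odd genus}
For odd $g\ge5$ the variety $\ST^+_g$ is rational.
\end{theorem}
\begin{proof}
Let $V=S^2N/\CC\,\mathrm{id}_N$. Under $\SO(N)\cong\PGL_2$ it is the space of binary
quartics. By proposition \ref{prop:dictionary} and lemma \ref{lemma:residues},
\[
\ST_g^+\sim\big(\Sym^nZ\times(V\otimes R_1)\big)\big/\big(\SO(N)\times\GL(U)\big).
\]
The group $\GL(U)$ acts freely on the tensors of rank two in $V\otimes R_1$, with quotient
$\Gr(2,V)$. By \eqref{eq:wronski}, this Grassmannian maps equivariantly onto the projective
space of binary sextics, so that $\SO(N)$ acts generically freely on it. Thus
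$V\otimes R_1$ is generically free for $\SO(N)\times\GL(U)$.

Since $N$ and $U$ are linear representations of this group, a twisted form of $Z$ is open
in a line bundle over $\PP^2_K\times\PP^1_K$. By lemma \ref{lemma:mattuck}, $\Sym^nZ$ is
twist-rational. Lemma \ref{lemma:no-name}(a) now gives
\[
\ST^+_g\sim\Gr(2,V)/\SO(N)\times\Aff^{4n}.
\]
As $4n\ge6$, this is rational by lemma \ref{lemma:stable}.
\end{proof}

\section{Rational curves in $\LG(3,6)$}\label{sec:LG}

In this section and in the next one $e=0$, so that $g=2n-2$ with $n\ge4$. We write
$\CW=W\otimes\CO$ and fix a symplectic form $\epsilon$ on $W$. The space $\Sigma=N\otimes W$
carries the symplectic form $\omega=q\otimes\epsilon$, and $X$ is the space of maps of degree
$n$ from $\PP^1$ to $\LG(3,\Sigma)$. The action of
$G=\SO(N)\times\PGL(W)\times\PGL(U)$ on $X$ extends to the group
\[
\Gamma=\PSp(\Sigma)\times\PGL(U).
\]
In \ref{sec:extensions} and \ref{sec:quotient} we describe $X/\Gamma$. In
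\ref{sec:tensor} we study the fibers of $X/G\dashrightarrow X/\Gamma$, and in
\ref{sec:conclusion} we put the two together.

\subsection{Symmetric extensions}\label{sec:extensions}

Define an $\SL(U)$-equivariant vector bundle of rank $3$ and degree $-n$ by
\begin{equation}\label{eq:L0}
\CL_0=\begin{cases}
\CO(-k)^{\oplus3} & \text{if } n=3k,\\
\CO(-k)\oplus\big(U\otimes\CO(-k-1)\big) & \text{if } n=3k+2,\\
\CO(-k)\oplus\big(U\otimes\CO(-k+1)\big) & \text{if } n=3k-2.
\end{cases}
\end{equation}
The equivariant structure is chosen so that $-1\in\SL(U)$ acts on $\CL_0$ by the scalar
$(-1)^k$. As a consequence
\[
E=H^1(\PP^1,S^2\CL_0)
\]
is a linear representation of $\PGL(U)$. Its dimension is $4n-6=2g-2$.

\begin{lemma}\label{lemma:balanced}
The subset $X^b\subset X$ where $\CL\cong\CL_0$ is open and dense.
\end{lemma}
\begin{proof}
This is the open subset where $H^1(\mathcal{E}nd\,\CL)=0$. For any $\CL\in X$, let
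$\mathfrak p\subset\mathfrak{sp}(\Sigma)\otimes\CO$ be the subbundle preserving $\CL$. The
quotient is $S^2\CL^*$, and $\mathfrak p$ surjects onto $\mathcal{E}nd\,\CL$. The
Kodaira--Spencer map of the universal subbundle is the composition
\[
H^0(S^2\CL^*)\to H^1(\mathfrak p)\to H^1(\mathcal{E}nd\,\CL),
\]
where both arrows are surjective. On a dense open subset of any component of the smooth
scheme $X$ the splitting type is constant, so that the Kodaira--Spencer map vanishes. On
that subset $H^1(\mathcal{E}nd\,\CL)=0$.
\end{proof}

Let $\widetilde X$ be the variety of fiberwise injective maps $j:\CL_0\to\Sigma\otimes\CO$
with Lagrangian image. It surjects onto $X^b$. Each $j$ gives an exact sequence
\[
0\to\CL_0\xrightarrow{\ j\ }\Sigma\otimes\CO\to\CL_0^*\to0.
\]
The local splittings with Lagrangian image form a torsor under $S^2\CL_0$. We denote its
class by $c(j)\in E$.

\begin{lemma}\label{lemma:extensions}
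The map $c:\widetilde X\to E$ has open image, and its non-empty fibers are
$\Sp(\Sigma)$-orbits. The varieties $\widetilde X$ and $X$ are irreducible.
\end{lemma}
\begin{proof}
Consider the symplectic bundles on $\PP^1$ which contain $\CL_0$ as a Lagrangian subbundle.
Locally they are isomorphic to $\CL_0\oplus\CL_0^*$, and the sheaf of symplectic
automorphisms of the latter which restrict to the identity on $\CL_0$ is $S^2\CL_0$. Hence
$E$ classifies such bundles up to isomorphisms which are the identity on $\CL_0$. In
particular, $c(j)=c(j')$ if and only if $j$ and $j'$ differ by an element of $\Sp(\Sigma)$.

The image of $c$ is the open subset of $E$ where the corresponding vector bundle is
trivial. Over it, the global sections of the universal extension form a symplectic vector
bundle. Its bundle of symplectic frames is irreducible and surjects onto $\widetilde X$.
Thus $\widetilde X$ is irreducible, and so is $X$ by lemma \ref{lemma:balanced}.
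\end{proof}

In particular, proposition \ref{prop:dictionary} now reads $\ST_g^+\sim X/G$.

\subsection{The quotient by $\Gamma$}\label{sec:quotient}

\begin{lemma}\label{lemma:free}
For $n\ge6$ the action of $\Gamma$ on $X$ is generically free.
\end{lemma}
\begin{proof}
The determinant of the second fundamental form $\CL\to\CL^*\otimes\omega_{\PP^1}$ defines a
rational map
\begin{equation}\label{eq:discriminant}
X\dashrightarrow\PP(R_{2n-6}),
\end{equation}
which is $\PSp(\Sigma)$-invariant and $\PGL(U)$-equivariant. To see that it is well defined
and dominant, split $N$ into three orthogonal lines $N_i$ and take
$\CL=\bigoplus N_i\otimes\CL_i$, where the $\CL_i\subset W\otimes\CO$ are line subbundles of
degrees $-1$, $-1$ and $2-n$. The determinant is then the Wronskian of the pencil of degree
$n-2$ which defines $\CL_3$. By \eqref{eq:wronski}, this is a general form of degree $2n-6$.

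Let $(\sigma,\gamma)\in\Gamma$ fix a general $\CL$. As $2n-6\ge5$, the dominance of
\eqref{eq:discriminant} implies $\gamma=1$. Hence $\sigma$ preserves every fiber $\CL_t$.

Since $n\ge6$, the summands of $\CL_0^*$ have degree at least $2$, so that
$H^1\big((S^2\CL_0^*)(-5)\big)=0$. The evaluation map $X\to\LG(3,\Sigma)^5$ at five fixed
points of $\PP^1$ is therefore smooth on $X^b$, hence dominant. Thus $\sigma$ preserves five
general Lagrangian subspaces. Two of them give a decomposition $\Sigma=M\oplus M^*$, and the
other three are the graphs of three general symmetric forms on $M$. The only elements of
$\GL(M)$ which preserve three general symmetric forms are $\pm1$, so $\sigma=1$.
\end{proof}

\begin{proposition}\label{prop:base}
For $n\ge6$ the action of $\PGL(U)$ on $\PP(E)$ is generically free, and
\[
X/\Gamma\times\Aff^8\sim\PP(E)/\PGL(U).
\]
\end{proposition}
\begin{proof}
Let $\CV$ be the vector bundle on $X^b$ whose fiber at $\CL$ is
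$\Hom(\CL_0,\CL)\subset\Hom(\CL_0,\Sigma\otimes\CO)$. In all three cases of \eqref{eq:L0}
it has rank $9$. It is linearized for $\Sp(\Sigma)\times\SL(U)$, and the center of this
group acts on it by $\pm1$. By lemmas \ref{lemma:free} and \ref{lemma:no-name}(b)(ii),
\[
\PP(\CV)/\Gamma\sim X/\Gamma\times\Aff^8.
\]
On the other hand, $\widetilde X/\CC^*$ is a dense open subset of $\PP(\CV)$. Rescaling $j$
by $\lambda$ rescales $c(j)$ by $\lambda^{-2}$. By lemma \ref{lemma:extensions}, $c$ induces
a dominant $\PGL(U)$-equivariant map $\widetilde X/\CC^*\to\PP(E)$ whose fibers are
$\PSp(\Sigma)$-orbits. Hence $\PP(\CV)/\Gamma\sim\PP(E)/\PGL(U)$.

If $\gamma\in\PGL(U)$ fixes $[c(j)]$, then some $(\sigma,\gamma)\in\Gamma$ fixes the image of
$j$. For general $j$ this forces $\gamma=1$, by lemma \ref{lemma:free}.
\end{proof}

\subsection{The variety of tensor decompositions}\label{sec:tensor}

The homogeneous space
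\[
F=\Gamma/G=\PSp(\Sigma)/\big(\SO(N)\times\PGL(W)\big)
\]
has dimension $15$. We are going to prove that it is twist-rational for $\PSp(\Sigma)$. The
first step is to reduce the structure group. Fix an orthogonal decomposition
$\Sigma=\Sigma_2\oplus\Sigma_4$ into symplectic subspaces of dimension $2$ and $4$, and set
\[
\Gamma_0=\big(\Sp(\Sigma_2)\times\Sp(\Sigma_4)\big)/\{\pm1\}\subset\PSp(\Sigma).
\]

\begin{lemma}\label{lemma:reduction}
Every $\PSp(\Sigma)$-torsor over a field $K\supset\CC$ is induced by a $\Gamma_0$-torsor.
\end{lemma}
\begin{proof}
Such a torsor is the same as a central simple $K$-algebra of degree $6$ with a symplectic
involution \cite[\S29]{kmrt}. If the algebra is split, the torsor is trivial. Otherwise its
exponent is $2$, so that its index is a power of $2$ dividing $6$. It is then the algebra of
$3\times3$ matrices over a quaternion division algebra, and the involution is adjoint to a
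hermitian form of rank $3$ for quaternion conjugation \cite[\S4]{kmrt}. Diagonalizing this
form, we find a self-adjoint idempotent of reduced rank $2$. This is a $K$-point of the
twisted form of $\PSp(\Sigma)/\Gamma_0$, that is, a reduction of the torsor to $\Gamma_0$.
\end{proof}

Next we give a $\Gamma_0$-equivariant model of $F$. Let $\iota:\Sigma_2\to\Sigma$ and
$\pr:\Sigma\to\Sigma_2$ be the inclusion and the projection. For
$s,s'\in\Hom(\Sigma_2,\Sigma)$, let $b(s,s')\in S^2\Sigma_2^*$ be the quadratic form
$w\mapsto\omega(sw,s'w)$. The pairing $b$ is skew-symmetric. Set
\[
P=\{s\in\Hom(\Sigma_2,\Sigma)\ :\ \tr(\pr\circ s)=0\}.
\]
Both $P$ and $S^2\Sigma_2^*$ are linear representations of $\Gamma_0$, of dimension $11$
and $3$, and $b$ is equivariant. For a subspace $\Lambda'\subset P$ we write
$\Lambda'^{\perp}=\{s\in P: b(\Lambda',s)=0\}$.

\begin{lemma}\label{lemma:model}
There is a $\Gamma_0$-equivariant injective morphism from a dense invariant open subset
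$F^\circ\subset F$ to $\Gr(3,P)$, such that every $\Lambda$ in its image satisfies
\begin{equation}\label{eq:perp}
b(\Lambda,\Lambda)=0,\qquad \dim\Lambda'^{\perp}=11-3\dim\Lambda'
\quad\text{for all }\Lambda'\subsetneq\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ be the variety of $3$-dimensional subspaces $\Lambda\subset\Hom(\Sigma_2,\Sigma)$
such that $b(\Lambda,\Lambda)=0$ and the evaluation $\Lambda\otimes\Sigma_2\to\Sigma$ is an
isomorphism. For $\Lambda\in I$, the pullback of $\omega$ to $\Lambda\otimes\Sigma_2$ is the
product of a non-degenerate symmetric form on $\Lambda$ and of the symplectic form of
$\Sigma_2$. It follows that $\Sp(\Sigma)$ acts transitively on $I$ by composition on the
left, and an identification $\Sigma_2\cong W$ gives $I=\Sp(\Sigma)/\OO(N)$. The group
$\PGL(\Sigma_2)$ acts on $I$ by composition on the right, and $I/\PGL(\Sigma_2)=F$.

Consider the following conditions on $\Lambda\in I$.
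\begin{enumerate}[(1)]
\item There is $m\in\GL(\Sigma_2)$ such that
$\pr\circ\Lambda=\{\xi\in\End(\Sigma_2):\tr(\xi m)=0\}$.
\item For no proper subspace $\Lambda'\subset\Lambda$ does the image of
$\Lambda'\otimes\Sigma_2$ in $\Sigma$ contain $\iota(\Sigma_2)$.
\end{enumerate}
They are open and invariant under $\PGL(\Sigma_2)$ and $\Gamma_0$. To see that they hold
generically, we may by homogeneity fix the decomposition $\Sigma=N\otimes W$ and move the
splitting $\Sigma_2\oplus\Sigma_4$ instead. Then (1) holds because a general surjection
$N\otimes W\to\CC^2$ identifies $N$ with a general hyperplane of $\Hom(W,\CC^2)$. Condition
(2) holds because a general plane in $N\otimes W$ is not contained in any $N'\otimes W$
with $N'\subsetneq N$.

Let $F^\circ$ be defined by (1) and (2). By (1), each of its points has a unique
representative $\Lambda$ with $\pr\circ\Lambda=\fsl(\Sigma_2)$, obtained by composing with
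$m$. This representative is contained in $P$, and defines the required map.

It remains to compute $\Lambda'^\perp$. Let $w_1,w_2$ be a symplectic basis of $\Sigma_2$.
The formula
\[
\langle s,s'\rangle=\omega(sw_1,s'w_2)-\omega(sw_2,s'w_1)
\]
defines a non-degenerate symmetric form on $\Hom(\Sigma_2,\Sigma)$. We have
$\langle\iota,s'\rangle=\tr(\pr\circ s')$, and $b(s,s')=0$ if and only if
$\langle s\circ\xi,s'\rangle=0$ for all $\xi\in\fsl(\Sigma_2)$. Thus $\Lambda'^\perp$ is the
orthogonal of $\Lambda'\circ\fsl(\Sigma_2)+\CC\iota$ for this form. Since
$\Lambda\otimes\End(\Sigma_2)\cong\Hom(\Sigma_2,\Sigma)$, the first summand has dimension
$3\dim\Lambda'$. By (2) it does not contain $\iota$. This proves \eqref{eq:perp}.
\end{proof}

\begin{proposition}\label{prop:fiber}
The $\PSp(\Sigma)$-variety $F$ is twist-rational.
\end{proposition}
\begin{proof}
By lemma \ref{lemma:reduction} it is enough to consider ${}^\tau F^\circ$ for a
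$\Gamma_0$-torsor $\tau$ over $K$. Twisting lemma \ref{lemma:model}, we get an
$11$-dimensional $K$-vector space $P_K$ with a skew pairing $b$ taking values in $K^3$. We
also get a map ${}^\tau F^\circ\to\Gr(3,P_K)$ which is injective on geometric points and
whose image satisfies \eqref{eq:perp}.

As $K$ is infinite, there are $K$-subspaces $P_1\subset P_2\subset P_K$ of dimension $9$ and
$10$ which are transverse to the general $\Lambda$ in the image. For such a $\Lambda$, the
space $\Lambda_i=\Lambda\cap P_i$ has dimension $i$. By \eqref{eq:perp}, and since
$\Lambda\subset\Lambda_1^\perp$ is not contained in $P_2$, we have
\begin{equation}\label{eq:flag}
\dim(\Lambda_1^\perp\cap P_2)=7,\qquad\dim\Lambda_2^\perp=5.
\end{equation}
These are the smallest possible values, so that the conditions \eqref{eq:flag} are open.

Let $T$ be the variety of flags $\Lambda_1\subset\Lambda_2\subset\Lambda$ which satisfy
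\eqref{eq:flag} and are obtained by choosing successively
\[
\Lambda_1\in\PP(P_1),\qquad
\Lambda_2/\Lambda_1\in\PP\big((\Lambda_1^\perp\cap P_2)/\Lambda_1\big),\qquad
\Lambda/\Lambda_2\in\PP\big(\Lambda_2^\perp/\Lambda_2\big).
\]
At each step we take an open subset in the projectivization of a vector bundle. Hence $T$ is
rational over $K$, of dimension $8+5+2=15$. The map ${}^\tau F^\circ\dashrightarrow T$ is
generically injective between geometrically integral varieties of the same dimension in
characteristic zero, so it is birational.
\end{proof}

\subsection{Even genus at least $10$}\label{sec:conclusion}

\begin{theorem}\label{thm:even genus}
For even $g\ge10$ we have $\ST^+_g\sim\PP(E)/\PGL(U)\times\Aff^7$, and this variety is
rational.
\end{theorem}
\begin{proof}
Here $n\ge6$, so that $\Gamma$ acts generically freely on $X$. It acts on $F$ through
$\PSp(\Sigma)$. By lemma \ref{lemma:no-name}(a) and propositions \ref{prop:fiber} and
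\ref{prop:base},
\[
\ST^+_g\sim X/G\sim(X\times F)/\Gamma\sim X/\Gamma\times\Aff^{15}
\sim\PP(E)/\PGL(U)\times\Aff^7.
\]
The $\PGL(U)$-variety $\PP(E)$ is generically free by proposition \ref{prop:base}. It is
twist-rational because $E$ is a linear representation. We conclude by lemma
\ref{lemma:stable}.
\end{proof}

\section{Even spin curves of genus $6$ and $8$}\label{sec:6 and 8}

We keep the notation of section \ref{sec:LG} and assume $n\in\{4,5\}$. We will see that the
general $\CL$ is the sum of Lagrangian subbundles in a $4$-dimensional subspace of $\Sigma$
and in its orthogonal. The plan is to put this subspace in a standard position, and to let
the form $q$ vary instead.

\subsection{A slice}

Let $\widehat X$ be the variety of pairs $(q,\CL)$, where $q\in\PP(S^2N^*)$ is
non-degenerate and $\CL\subset N\otimes W\otimes\CO$ is a subbundle of degree $-n$ which is
Lagrangian for $q\otimes\epsilon$. By lemmas \ref{lemma:smooth} and \ref{lemma:extensions}
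it is irreducible of dimension $4n+11$. As $\PGL(N)$ acts transitively on the forms $q$ with
stabilizer $\SO(N)$, we have
\begin{equation}\label{eq:hat}
\ST^+_g\sim\widehat X/\big(\PGL(N)\times\PGL(W)\times\PGL(U)\big).
\end{equation}

Take $N=S^2W\cong\fsl(W)$ and a basis $x,y$ of $W$. There is an $\SL(W)$-equivariant exact
sequence
\begin{equation}\label{eq:clebsch}
0\to S^3W\to N\otimes W\to W\to0,
\end{equation}
where the first map is $v\mapsto\partial_xv\otimes x+\partial_yv\otimes y$ and the second one
is the action of $\fsl(W)$ on $W$. We denote the subspace $S^3W\subset N\otimes W$ by
$\Sigma'$.

\begin{lemma}\label{lemma:hermite}
The following facts hold.
\begin{enumerate}[(a)]
\item The stabilizer of $\Sigma'$ in $\PGL(N)\times\PGL(W)$ is the diagonal copy of
$\PGL(W)$.
\item The map $S^2N^*\to\bigwedge^2\Sigma'^*$ which sends $q$ to
$(q\otimes\epsilon)|_{\Sigma'}$ is an isomorphism.
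\end{enumerate}
\end{lemma}
\begin{proof}
For (a), it is enough to show that any $u\in\GL(N)$ preserving $\Sigma'$ is a scalar. Let
$m\in\GL(W)$ be the map induced on the quotient in \eqref{eq:clebsch}. Then $u(\xi)=m\xi$ for
all $\xi\in\fsl(W)$. In particular $\tr(m\xi)=0$ for all such $\xi$, so that $m$ and $u$ are
scalars.

Part (b) is a case of Hermite reciprocity, and can be checked directly. Normalize
$\epsilon(x,y)=1$, and use the bases $x^{d-i}y^i/((d-i)!\,i!)$ of $S^dW$ for $d=2,3$. The
entries of the restricted form are $\omega_{ij}=q_{i,j-1}-q_{i-1,j}$, where terms with an
index outside $\{0,1,2\}$ are zero. Explicitly,
\[
\omega_{01}=q_{00},\quad\omega_{02}=q_{01},\quad\omega_{03}=q_{02},\quad
\omega_{12}=q_{11}-q_{02},\quad\omega_{13}=q_{12},\quad\omega_{23}=q_{22}.\qedhere
\]
\end{proof}

We write $q_{\omega'}$ for the symmetric form corresponding to
$\omega'\in\bigwedge^2\Sigma'^*$. Set $a=n-3\in\{1,2\}$, and let $\CU$ be the tautological
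bundle on $\Gr(2,\Sigma')$. Let $B_a$ be the variety of maps $f:\PP^1\to\Gr(2,\Sigma')$ such
that $f^*\CU\cong\CO(-a)^{\oplus2}$, the fibers of $f^*\CU$ span $\Sigma'$, and the Pl\"ucker
image of $f$ spans a $\PP^{2a}$. Sending $f$ to $H^0(f^*\CU(a))$ identifies $B_a$ with an open
subset of $\Gr(2,R_a\otimes\Sigma')$. For $f\in B_a$, the skew forms on $\Sigma'$ which
vanish on $f^*\CU$ form a vector space of dimension $5-2a$.

\begin{definition}
The variety $D$ parametrizes the triples $(f,\omega',h)$, where
\begin{itemize}
\item $f\in B_a$;
\item $\omega'\in\PP(\bigwedge^2\Sigma'^*)$ vanishes on $f^*\CU$, and both $\omega'$ and
$q_{\omega'}$ are non-degenerate;
\item $h:\PP^1\to\PP(W)$ is a map of degree $6-n$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:slice}
The variety $D$ is non-empty and irreducible, and
\[
\ST_g^+\sim D/\big(\PGL(W)\times\PGL(U)\big).
\]
\end{proposition}
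\begin{proof}
First we find a map $f\in B_a$ which is Lagrangian for some symplectic form. For $a=1$ take
$\CC^2\otimes\CO(-1)\subset\CC^2\otimes U\otimes\CO$, with the product of a symmetric form on
$\CC^2$ and a skew form on $U$. For $a=2$ take the tangent lines to a twisted cubic, that is
$U\otimes\CO(-2)\subset S^3U\otimes\CO$, with the $\SL(U)$-invariant form. The Pl\"ucker
images are a conic and a rational normal quartic. Acting by $\GL(\Sigma')$ we can make the
symplectic form general, so that $q_{\omega'}$ is non-degenerate as well. Hence $D$ is
non-empty.

It is open in the product of a $\PP^{4-2a}$-bundle over $B_a$ and of
$\PP(R_{6-n}\otimes W)$. Its dimension is $12+2+5$ for $n=4$ and $20+0+3$ for $n=5$, that is
to say $4n+3$ in both cases.

Given a point of $D$, let $\Sigma''$ be the orthogonal of $\Sigma'$ with respect to
$q_{\omega'}\otimes\epsilon$. As $\omega'$ is non-degenerate, \eqref{eq:clebsch} identifies
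$\Sigma''$ with $W$. The subbundle
\[
\CL=f^*\CU\oplus h^*\CO_{\PP(W)}(-1)\subset(\Sigma'\oplus\Sigma'')\otimes\CO
\]
is Lagrangian of degree $-n$. In this way we obtain an injective map $D\to\widehat X$, which
is equivariant for $\PGL(W)\times\PGL(U)$.

The pair $(q_{\omega'},\CL)$ determines $\Sigma'$. Indeed, for $n=4$ we have
$\CL\cong\CO(-1)^{\oplus2}\oplus\CO(-2)$, and $\Sigma'$ is spanned by the fibers of the
unique subbundle $\CO(-1)^{\oplus2}$. For $n=5$ we have
$\CL\cong\CO(-1)\oplus\CO(-2)^{\oplus2}$, and $\Sigma'$ is the orthogonal of the fibers of the
unique subbundle $\CO(-1)$.

By lemma \ref{lemma:hermite}(a), an element of the group in \eqref{eq:hat} which takes a
point of $D$ to a point of $D$ therefore lies in $\PGL(W)\times\PGL(U)$. In particular the
map $\PGL(N)\times D\to\widehat X$ is injective. Both sides are irreducible of dimension
$4n+11$, so it is birational, and the claim follows from \eqref{eq:hat}.
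\end{proof}

\subsection{The two quotients}

\begin{theorem}\label{thm:6 and 8}
The varieties $\ST^+_6$ and $\ST^+_8$ are rational.
\end{theorem}
\begin{proof}
Let $n=5$, so that $g=8$. Then $\omega'$ is determined by $f$, and $h$ is an isomorphism.
Dividing by $\PGL(U)$ amounts to identifying $\PP^1$ with $\PP(W)$ via $h$, so that
\[
\ST^+_8\sim\Gr(2,S^2W\otimes S^3W)/\PGL(W).
\]
Since $S^2W\otimes S^3W=W\oplus S^3W\oplus S^5W$, this Grassmannian contains the invariant
open subset
\[
\Hom(W,S^3W\oplus S^5W)=S^6W\oplus(S^4W)^{\oplus2}\oplus S^2W.
\]
The first summand is generically free. Hence $\ST^+_8\sim S^6W/\PGL(W)\times\Aff^{13}$ by
lemma \ref{lemma:no-name}(a), and this is rational by lemma \ref{lemma:stable}.

Let now $n=4$, so that $g=6$. The group $\PGL(W)\times\PGL(U)$ acts transitively on the
double covers $h$. In coordinates $z_0,z_1$ on $U$, the stabilizer of $h=(z_0^2:z_1^2)$
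projects isomorphically onto the normalizer of the diagonal torus in $\PGL(U)$, which is
$\OO_2$. Therefore $\ST_6^+$ is birational to the quotient by $\OO_2$ of the $\PP^2$-bundle of
pairs $(f,\omega')$ over $B_1$.

For $k>0$ let $J_k=\langle z_0^k,z_1^k\rangle$. It is the unique irreducible representation
with weights $\pm k$ of the preimage of $\OO_2$ in $\SL(U)$, and $J_2$ is the standard
representation of $\OO_2$. The group $\OO_2$ acts on $\PP(W)$ as on $\PP(J_2)$, so we may take
$W=J_2$. Then $\Sigma'=J_2\oplus J_6$ is a linear representation of $\OO_2$, and our
$\PP^2$-bundle is the projectivization of a linearized subbundle of
$\bigwedge^2\Sigma'^*\otimes\CO$. Moreover
$R_1\otimes\Sigma'=J_1\oplus J_3\oplus J_5\oplus J_7$, so that $B_1$ is equivariantly
birational to
\[
\Hom(J_1,J_3\oplus J_5\oplus J_7)=J_2\oplus J_4^{\oplus2}\oplus J_6^{\oplus2}\oplus J_8.
\]
The stabilizer of a general vector of $J_2$ is generated by a reflection, which acts
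non-trivially on $J_4$. Thus $J_2\oplus J_4$ is generically free. By lemma
\ref{lemma:no-name},
\[
\ST^+_6\sim(J_2\oplus J_4)/\OO_2\times\Aff^8\times\Aff^2,
\]
which is rational by lemma \ref{lemma:stable}.
\end{proof}

\section{Odd spin curves}\label{sec:odd spin}

Let $g\ge5$ be arbitrary, and keep the notation of section \ref{sec:trigonal}. An odd
theta-characteristic gives a hyperplane which is everywhere tangent to the canonical curve.
As in \cite{farkas-verra}, we fix the tangency data first and let the curve move in a linear
family. On the scroll $S$, such data consist of a hyperplane section with $g-1$ points on
it.

Let $|H|^\circ\subset|H|\cong\PP^{g-1}$ be the open subset of irreducible members of the
linear system \eqref{eq:H}. Each $A\in|H|^\circ$ is a section of $p$. Hence an open subset
$B\subset|H|^\circ\times\PP(R_{g-1})$ parametrizes the pairs $(A,\Delta)$, where $\Delta$ is a
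reduced divisor of degree $g-1$ on $A$.

\begin{lemma}\label{lemma:contact}
The action of $G_S$ on $B$ is generically free, and $B/G_S\times\Aff^4$ is rational.
\end{lemma}
\begin{proof}
A section $A\in|H|^\circ$ corresponds to an exact sequence $0\to\CA\to\CW\to\CB\to0$, where
$\CA$ and $\CB$ are line bundles and $\deg\CB-\deg\CA=H^2=g-2$. As $g-2>e$, the sequence does
not split. It thus defines a point of
\[
\PP\big(\Ext^1(\CB,\CA)\big)=\PP\big(H^1(\CO(2-g))\big)\cong\PP(R_{g-4}).
\]
Two sections define the same point if and only if they differ by an element of
$\mathrm{Aut}(\CW)/\CC^*$, the $3$-dimensional kernel of $G_S\to\PGL(U)$. An automorphism of
$\CW$ which preserves $\CA$ acts by the same scalar on $\CA$ and $\CB$, because the sequence
does not split. It is then a scalar, since $\Hom(\CB,\CA)=0$. Hence
$\mathrm{Aut}(\CW)/\CC^*$ acts freely on $|H|^\circ$, and by a dimension count the map
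$|H|^\circ\to\PP(R_{g-4})$ is dominant. We deduce that
\[
B/G_S\sim\big(\PP(R_{g-4})\times\PP(R_{g-1})\big)/\PGL(U).
\]
The stabilizer of a general point of $\PP(R_{g-1})$ is finite and acts faithfully on
$\PP(R_{g-4})$. Thus $\PGL(U)$ acts generically freely on the product, and so does $G_S$ on
$B$.

Write $\{g-4,g-1\}=\{d,d'\}$ with $d$ odd, and consider the $\GL(U)$-variety
\[
Y=\big(R_d\otimes(\det U)^{(d-1)/2}\big)\times\PP(R_{d'}).
\]
A scalar $\lambda$ acts on the first factor by $\lambda^{-1}$. Hence $Y$ is generically free
and $Y/\GL(U)\sim B/G_S$. As $Y$ is twist-rational, lemma \ref{lemma:stable} applies.
\end{proof}

\begin{theorem}\label{thm:odd spin}
For $g\ge5$ we have $\ST^-_g\sim B/G_S\times\Aff^9$, and this variety is rational.
\end{theorem}
\begin{proof}
Let $(A,\Delta)\in B$. The bundle $\CQ^3(n)=H\otimes\omega_S^{-1}$ has degree $2g-2$ on $A$,
and $H^1(\omega_S^{-1})=0$. We get an exact sequence
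\[
0\to H^0(S,\omega_S^{-1})\to H^0(S,\CQ^3(n))\to H^0(A,\CO_A(2\Delta))\to0,
\]
whose first term has dimension $9$. The curves of $|\CQ^3(n)|$ which contain the subscheme
$2\Delta\subset A$ therefore form a $\PP^9$, in which the curves containing $A$ form a
hyperplane. Letting $(A,\Delta)$ vary, we obtain a $G_S$-equivariant $\PP^9$-bundle
$\Pi\to B$ with an invariant bundle of hyperplanes. By lemmas \ref{lemma:contact} and
\ref{lemma:no-name}(b)(iii), the quotient $\Pi/G_S\sim B/G_S\times\Aff^9$ is rational. It
remains to identify it with $\ST^-_g$.

Since $|\omega_S^{-1}|$ has no base points, the base locus of our $\PP^9$ is supported on
$\Delta$, and the general member containing $A$ is smooth along $\Delta$. By Bertini's
theorem the general member $C$ is smooth. It satisfies $A|_C=2\Delta$, so that
$\theta=\CO_C(\Delta)$ is a theta-characteristic.

The restriction $H^0(S,H)\to H^0(C,\omega_C)$ is an isomorphism. Hence
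$H^0(\theta)\cong H^0(\omega_C(-\Delta))$ is the space of sections of $H$ which vanish on
$\Delta$. As $\deg\Delta=g-1>H\cdot A$, every such section vanishes on $A$. Thus
$h^0(\theta)=1$, and we obtain a $G_S$-invariant rational map $\Pi\dashrightarrow\ST_g^-$.

The pair $(C\subset S,\theta)$ determines $\Delta$ as the only divisor in $|\theta|$, and $A$
as the only member of $|H|$ through $\Delta$. By section \ref{sec:trigonal}, the fibers of
our map are then $G_S$-orbits. Its image has dimension $(2g-2)+9-6=2g+1$, so it is dominant
by proposition \ref{prop:irreducible}. Hence $\ST^-_g\sim\Pi/G_S$.
\end{proof}

\end{document}
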